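\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\cur}{\mathrm{cur}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsf{#1}}~}

\title{Approaching Stability with Strategy-Proofness\\ on Both Sides of a Matching Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Roth's impossibility theorem, every stable matching mechanism can be manipulated by some participant. A designer who wants truthful reports from both sides must therefore accept blocking pairs, and the question is how many. With $n$ agents on each side, serial dictatorship can leave a constant fraction of the $n^2$ pairs blocking. To our knowledge, it was open whether a constant fraction is unavoidable.

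We show that it is not. We construct a randomized mechanism that is exactly strategy-proof for both sides, matches only mutually acceptable pairs, and has $O(n^2\log\log n/\sqrt{\log n})$ blocking pairs in expectation on every instance. Lists may be incomplete and may contain ties, and no assumption is made on how they are generated. The mechanism runs a double-proposal algorithm on a sparse random graph and, with small probability, replaces its outcome by a correcting lottery. We also observe that $\Omega(n)$ blocking pairs are necessary.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the matching model of Gale and Shapley \cite{GS}, residents and hospitals rank each other. A resident and a hospital \emph{block} a matching if both would rather be together than keep their assignments, and a matching is \emph{stable} if no pair blocks it. The resident-oriented Gale--Shapley algorithm finds a stable matching, and no resident can gain by misreporting to it \cite{DF,Roth}.

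Hospitals have no such guarantee. A hospital may reject an applicant whom it finds acceptable and so start a chain of rejections that eventually brings it a better one. Roth \cite{Roth} proved that no stable mechanism is strategy-proof for both sides.

If strategy-proofness is kept for both sides, stability has to be relaxed. A standard measure of instability is the fraction of pairs that block \cite{EH,OR}, and the familiar strategy-proof mechanisms do poorly by this measure. Suppose that lists are complete, that all residents have the same list, and that all hospitals have the same list. Random serial dictatorship of the residents then returns a uniformly random perfect matching. Its blocking pairs correspond to the inversions of a random permutation, so there are $n(n-1)/4$ of them on average.

How close to stability a mechanism can come under this constraint has been studied computationally for small markets and, recently, for mechanisms that also resist coalitions \cite{Rav,KS}. We consider the basic asymptotic question.

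\begin{quote}
\emph{Is there a mechanism that is strategy-proof for both sides and has $o(n^2)$ blocking pairs on every instance with $n$ agents on each side?}
\end{quote}

Three remarks on the question are in order.
(1) Mechanisms may randomize. Strategy-proofness has its usual ordinal meaning: the lottery obtained by telling the truth stochastically dominates the lottery obtained by any other report. No additive error is allowed.
(2) The bound must hold for every preference profile.
(3) Agents may be left unmatched, and the blocking pairs that they form are counted.

\head{Our Contributions.}
We answer the question affirmatively. Our mechanism, {\sc Corrected Double Proposal}, is strategy-proof for both sides (Theorem~\ref{thm:sp}) and has
\[
O\!\left(\frac{n^2\log\log n}{\sqrt{\log n}}\right)
\]
blocking pairs in expectation (Theorem~\ref{thm:bp}). We are not aware of any earlier $o(n^2)$ guarantee, even for complete lists. The mechanism can be run in polynomial time from a table that depends only on $n$, and a random table works with probability at least $1-2^{-n}$ (Proposition~\ref{prop:time}).

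The result is asymptotic, and our bound is informative only for extremely large $n$. We do not determine the optimal rate: the lower bound that we prove is linear (Proposition~\ref{prop:lower}). Table~\ref{tab} summarizes the situation.

\begin{table}[htbp]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|c|c|}\hline
Mechanism & Strategy-proof for & Expected blocking pairs\\ \hline\hline
Gale--Shapley & residents & $0$\\ \hline
Random serial dictatorship (complete lists) & both sides & $\Theta(n^2)$\\ \hline
{\sc Corrected Double Proposal} & both sides & $O(n^2\log\log n/\sqrt{\log n})$\\ \hline
Any mechanism & both sides & $\Omega(n)$\\ \hline
\end{tabular}
\caption{Worst-case instability with $n$ agents on each side.}\label{tab}
\end{table}

\head{Techniques.}
We borrow the form of our proposal step from the algorithm {\sc Double Proposal} of Goko, Makino, Miyazaki, and Yokoi \cite{GMMY}, which builds on a construction of Hamada, Miyazaki, and Yanagisawa \cite{HMY}. It amounts to splitting every hospital into two copies with different quotas and letting a resident try the auxiliary copy before the real one. The split is fixed in advance, so the first proposals can serve a second objective without harming incentives. In \cite{GMMY}, that objective is to fill lower quotas.

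We use the first proposals to stop rejection chains. The market is restricted to a random sparse graph of large girth. The auxiliary copy of a hospital has unlimited quota, but it is open only to a small random set of its neighbors. Each step of a rejection chain then has a fixed chance of being the last, so the outcome at a pair is almost determined by a tree around that pair. On a tree no chain can return to its origin, and neither side can manipulate.

Being almost determined by a tree gives only approximate incentives. The main new step is to make them exact. Strategy-proofness consists of linear equalities and linear inequalities among assignment probabilities \cite{MS}. The equalities survive arbitrary linear combinations, including those with negative coefficients. We add the outcomes on all balls centered at residents, and subtract a multiple of the outcomes on all balls centered at hospitals. Every ball is a tree, so this signed sum satisfies the equalities exactly. The multiple is chosen so that the sum telescopes and is close to the outcome of the algorithm. The inequalities then fail only slightly, and a small multiple of a strictly truthful rule repairs them.

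The coefficients of the signed sum are the counting numbers of the Bethe approximation \cite{YFW}. Mixing in a strictly truthful rule is a known device \cite{NST}. By itself it cannot repair the equalities, which is why the signed sum is needed.

\head{Related Work.}
Ravindranath et al.~\cite{Rav} explore the trade-off between stability and strategy-proofness by training neural networks on small markets. Kuwahara and Sugano \cite{KS} study the worst-case number of blocking pairs under weak group strategy-proofness. They show that, among individually rational mechanisms, dropping the coalition requirement permits strictly fewer blocking pairs. They also report a result of Sugano for three agents per side with complete lists: the best deterministic mechanism that is strategy-proof for both sides has two blocking pairs in the worst case.

Another line of work relaxes the incentive requirement. Immorlica and Mahdian \cite{IM} and Kojima and Pathak \cite{KP} show that few hospitals can manipulate when residents have short random lists. Their proofs bound the chance that a rejection chain returns. Azevedo and Budish \cite{AB} study incentives in a large-market limit. These guarantees are approximate and refer to random preferences.

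Flor\'een et al.~\cite{FKPS} obtain almost stable matchings in graphs of bounded degree by stopping the Gale--Shapley algorithm early. Our Lemma~\ref{lem:decay} is a variant of that analysis in which the auxiliary copies force geometric decay.

\head{Paper Organization.}
Section~\ref{sec:def} defines the problem, and Section~\ref{sec:alg} presents the mechanism. Section~\ref{sec:sp} proves strategy-proofness, Section~\ref{sec:bp} bounds the number of blocking pairs, and Section~\ref{sec:lower} gives the lower bound. The estimate for the signed sum and the polynomial-time implementation are proved in the appendices.

\section{Problem Definition}\label{sec:def}

There are a set $R$ of $n$ residents and a set $H$ of $n$ hospitals, and every hospital has one position. Unequal sides can be padded with agents whose lists are empty. An \emph{instance} gives each agent $a\in R\cup H$ a \emph{list} $L_a$, which is a strict order on a subset of the other side. We say that $a$ \emph{lists} the members of $L_a$. We write $b\succ_a b'$ if $a$ lists $b$, and $b'$ is either later in $L_a$ or absent from it.

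A pair $(r,h)$ is \emph{acceptable} if its members list each other. A \emph{matching} $M$ is a set of disjoint acceptable pairs. We write $M(a)$ for the partner of $a$, with $M(a)=\emptyset$ if there is none. A pair $(r,h)$ \emph{blocks} $M$ if $h\succ_r M(r)$ and $r\succ_h M(h)$. The number of blocking pairs is $\bp(M)$. We identify a set of pairs with its $0/1$ matrix, and we write $x_{ab}=x_{ba}$ for the entry of a matrix $x$ at the pair formed by $a$ and $b$.

A \emph{mechanism} assigns a lottery over matchings to every instance. Let $x_{ab}(L)$ be the probability that $a$ is matched to $b$ when $a$ reports $L$ and the other lists are fixed. The mechanism is \emph{strategy-proof for both sides} if
\[
\sum_{b\in S}x_{ab}(L)\ \ge\ \sum_{b\in S}x_{ab}(L')
\]
for every agent $a$, all lists of the other agents, all lists $L,L'$, and every initial segment $S$ of $L$. A truthful agent is never matched outside its list. Hence the condition says that truth-telling maximizes expected utility for every utility function consistent with the true list.

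Ties need no separate treatment. Break them by a fixed order of the agents. Every upper contour set of a list with ties becomes an initial segment, and every pair whose members strictly prefer each other to their partners still blocks. Our results therefore extend to lists with ties under weak stability.

\section{Algorithm}\label{sec:alg}

Let $k\ge4$ be a power of two, and put
\[
\delta=k^{-2},\qquad t=2+\lceil16k^2\ln k\rceil,\qquad N=k^{8t+15}.
\]
We assume $n\ge N^2$. The choice of $t$ gives
\begin{equation}\label{eq:t}
(1-\delta)^{t-2}\le k^{-16}\qquad\text{and}\qquad t\le16k^3.
\end{equation}

\subsection{Double Proposals on a Sparse Graph}

Lazebnik and Ustimenko \cite{LU} construct, for every prime power $k$ and odd $j\ge3$, an explicit $k$-regular bipartite graph with $k^j$ nodes on each side and girth at least $j+5$. Let $G$ consist of $\lfloor n/N\rfloor$ disjoint copies of this graph with $j=8t+15$. We call its two sides \emph{resident nodes} and \emph{hospital nodes}. The nodes within distance $4t+5$ of any node induce a tree.

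A \emph{seed} is drawn as follows, without reference to the lists. Place distinct residents on the resident nodes and distinct hospitals on the hospital nodes, uniformly at random. Independently, \emph{mark} each edge with probability $\delta$. Fewer than $N$ agents on each side are left unplaced. We speak of a node as if it were the agent placed on it.

In Algorithm~\ref{alg:1}, each hospital $h$ has an auxiliary copy $h^\bullet$ of unlimited quota and a main copy $h^\circ$ of quota one.

\begin{algorithm}[htb]
\caption{\sc Sparse Double Proposal}\label{alg:1}
\begin{algorithmic}[1]
\REQUIRE An instance and a seed.
\FOR{stage $s=0,1,\dots,t$}
\STATE Every placed resident $r$ goes through the neighbors $h$ that she lists, best first. She makes the following proposals to each, and stops at her first acceptance.
\STATE She proposes to $h^\bullet$, which accepts if $h$ lists $r$ and their edge is marked.
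\STATE If refused, she proposes to $h^\circ$. It accepts if $h$ lists $r$ and, in earlier stages, $h^\circ$ received no proposal from a resident whom $h$ prefers to $r$.
\ENDFOR
\STATE Each $h^\bullet$ keeps all residents it accepted in stage $t$, and each $h^\circ$ keeps the best one.
\STATE Let $M^\bullet$ and $M^\circ$ be the pairs kept by auxiliary and main copies, and let $M=M^\bullet\cup M^\circ$.
\end{algorithmic}
\end{algorithm}

We work with the following formal description. For an edge $ij$, a neighbor $l$ of $i$ is a \emph{rival of $j$ at $i$} if $l\succ_i j$ and, in case $i$ is a hospital node, both $il$ and $ij$ are unmarked. Rivalry at a node is transitive. For an edge between a resident node $v$ and a hospital node $w$, define $0/1$ values for all $s\ge0$ by
\begin{align*}
q_0(w\to v)=1&\iff w\text{ lists }v,\\
p_s(v\to w)=1&\iff v\text{ lists }w\text{, and }q_s(w'\to v)=0\text{ for all rivals }w'\text{ of }w\text{ at }v,\\
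q_{s+1}(w\to v)=1&\iff w\text{ lists }v\text{, and }p_s(v'\to w)=0\text{ for all rivals }v'\text{ of }v\text{ at }w.
\end{align*}
Thus $p_s$ records that $v$ gets as far as $w$ in stage $s$, and $q_s$ records that $w$ would accept her. The set $M$ consists of the edges with $p_t=q_{t+1}=1$. Its marked and unmarked parts are $M^\bullet$ and $M^\circ$.

Since $q_1\le q_0$, induction shows that $q_s$ is nonincreasing and $p_s$ is nondecreasing in $s$. A resident node $v$ has at most one neighbor with $p_s=q_s=1$, which we denote by $\cur_s(v)$. A hospital node has at most one unmarked edge with $p_s=q_{s+1}=1$. In particular, $M^\circ$ is a matching.

Say that $v$ is \emph{displaced at stage $s$} if $w=\cur_s(v)$ exists and $q_{s+1}(w\to v)=0$. If $v$ is not displaced at stage $s$, then $\cur(v)$ and all values $p(v\to\cdot)$ are the same in stages $s$ and $s+1$. Let $D_s$ be the number of nodes displaced at stage $s$.

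\begin{lemma}\label{lem:decay}
For every instance and every $s\ge 0$, we have $\E D_s\le n(1-\delta)^s$.
\end{lemma}
\begin{proof}
Fix the placement. Nobody is displaced from a marked edge. For a hospital node $w$, let $X$ be the set of nodes $v$ such that $\cur_{s+1}(v)=w$ and $vw$ is unmarked, and suppose that $X\neq\emptyset$.

The member $v$ of $X$ that $w$ likes best is not displaced at stage $s+1$. Otherwise some rival $v'$ of $v$ has $p_{s+1}(v'\to w)=1$. As $v'\notin X$, we have $q_{s+1}(w\to v')=0$, so some rival of $v'$ has $p_s=1$. That node is also a rival of $v$, which contradicts $q_{s+1}(w\to v)=1$.

Moreover, all but at most one member of $X$ were displaced at stage $s$, because any other member has $p_s=q_{s+1}=1$ on its edge to $w$. Summing over $w$, we find that $D_{s+1}$ is at most the number of nodes that are displaced at stage $s$ and move to an unmarked edge.

Now reveal the mark of an edge only when its resident first gets as far as that edge. After stage $s$, exactly the edges with $p_s=1$ have been revealed. Their marks determine who is displaced at stage $s$, and the other marks remain independent. Let $v$ be displaced, and consider the first neighbor after $\cur_s(v)$ in her list that lists her. If there is none, she moves to no edge. Otherwise, the edge to this neighbor is unrevealed. It is marked with probability $\delta$, and in that case she moves to it. Hence $\E D_{s+1}\le(1-\delta)\E D_s$. Finally, $D_0\le n$.
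\end{proof}

\subsection{Outcomes on Forests}

Let $F$ be a forest whose nodes are distinct agents, whose edges join residents to hospitals, and some of whose edges are marked. Each edge $ij$ gives two \emph{arcs}, $i\to j$ and $j\to i$. The part of $F$ \emph{behind} $i\to j$ is the component of $i$ in $F-ij$. Define
\begin{equation}\label{eq:sigma}
\sigma_F(i\to j)=1\iff i\text{ lists }j\text{, and }\sigma_F(l\to i)=0\text{ for all rivals }l\text{ of }j\text{ at }i\text{ in }F.
\end{equation}
This determines a $0/1$ value on every arc, by induction on the size of the part behind it. The value depends only on that part and on the identity of $j$. In particular, \emph{it does not depend on the list of $j$}. Let $M_F$ be the set of edges both of whose arcs have value $1$. All of them are acceptable pairs. Informally, $M_F$ is the outcome of the double proposals when they are run to completion on $F$.

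\begin{lemma}\label{lem:menu}
Fix $F$, an agent $a$, and the lists of the other agents. There is a family $\mathcal A_F$ of disjoint sets, called \emph{menus}, with the following properties. Every member of a menu lists $a$. Whatever list $a$ reports, its partners in $M_F$ are its best listed member of each menu that has a listed member.
\end{lemma}
\begin{proof}
If $a$ is not in $F$, take the empty family. Otherwise let $A$ be the set of neighbors $l$ with $\sigma_F(l\to a)=1$. This set does not depend on $L_a$. If $a$ is a resident, the only menu is $A$. If $a$ is a hospital, one menu consists of the members of $A$ joined to $a$ by unmarked edges, and each other member of $A$ forms a menu by itself. The statement follows from \eqref{eq:sigma}.
\end{proof}

A \emph{swap} consists of an agent $a$, the lists of the other agents, a list $B$, and two distinct agents $b,b'$ of the other side that are not in $B$. Let $Bbb'$ denote $B$ followed by $b$ and then $b'$. For a matrix $x$ that depends on the instance, put
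\[
\Delta x=x_{ab}(Bbb')-x_{ab}(Bb'b).
\]
By Lemma~\ref{lem:menu},
\begin{equation}\label{eq:delta}
\Delta M_F=|\{A\in\mathcal A_F: A\cap B=\emptyset,\ b,b'\in A\}|\ \ge\ 0.
\end{equation}

\subsection{The Mechanism}

Given a seed, let $T_v$ be the ball of radius $2t+1$ around a resident node $v$ of $G$, and let $T_w$ be the ball of radius $2t$ around a hospital node $w$. These balls are trees, and their leaves are hospital nodes. The \emph{signed sum} is the integer matrix
\[
Y=\sum_{\text{resident nodes }v}M_{T_v}\ -\ (k-1)\sum_{\text{hospital nodes }w}M_{T_w}.
\]
Let $y,m,m^\circ,m^\bullet$ be the expectations of $Y,M,M^\circ,M^\bullet$ over the seed. All four vanish on unacceptable pairs. The following estimate is the technical core of the paper. It is proved in Appendix~\ref{app:key}.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item[\rm(i)] For every instance and every pair $(r,h)$, we have $|y_{rh}-m_{rh}|\le\frac1{4kn}$.
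\item[\rm(ii)] For every swap, we have $\Delta y\ge-\frac1{2kn^2}$.
\end{enumerate}
\end{lemma}

The strictly truthful rule that absorbs these errors is
\[
z=\frac1n\sum_{F\text{ a single edge}}M_F\ +\ \frac1{n^2}\sum_{F\text{ a path with two edges}}M_F,
\]
where $F$ ranges over unmarked subgraphs of the complete bipartite graph on $R\cup H$. We have $z_{rh}\ge1/n$ on acceptable pairs and $z_{rh}=0$ on the others. An agent belongs to $n$ single edges, is the center of $\binom n2$ paths, and is an end of $n(n-1)$ paths. Hence all row and column sums of $z$ are at most $5/2$. The \emph{correction matrix} is
\[
c=\frac k5\Bigl(y-m^\circ+\frac zk\Bigr).
\]

\begin{lemma}\label{lem:feasible}
The matrix $c$ is the expectation of a lottery over matchings.
\end{lemma}
\begin{proof}
Write $c=\frac k5\bigl((y-m)+m^\bullet+z/k\bigr)$. This matrix vanishes on unacceptable pairs. On acceptable pairs it is positive, by Lemma~\ref{lem:key}(i) and $z_{rh}\ge1/n$. An agent has at most $k\delta=1/k$ marked edges in expectation. Therefore every row and column sum of $c$ is at most
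\[
\frac k5\Bigl(\frac1{4k}+\frac1k+\frac5{2k}\Bigr)=\frac34 .
\]
By the Birkhoff--von Neumann theorem, a nonnegative matrix with row and column sums at most one is a convex combination of matchings contained in its support.
\end{proof}

\begin{algorithm}[htb]
\caption{\sc Corrected Double Proposal}\label{alg:2}
\begin{algorithmic}[1]
\STATE With probability $\frac k{k+5}$, draw a seed, run Algorithm~\ref{alg:1}, and output $M^\circ$.
\STATE Otherwise, output a matching drawn from a lottery with expectation $c$.
\end{algorithmic}
\end{algorithm}

Our mechanism is Algorithm~\ref{alg:2}. Its matrix of assignment probabilities is
\begin{equation}\label{eq:x}
x=\frac k{k+5}\,m^\circ+\frac5{k+5}\,c=\frac k{k+5}\Bigl(y+\frac zk\Bigr).
\end{equation}
The outcome of Algorithm~\ref{alg:1} has cancelled, and only outcomes on forests remain.

\section{Strategy-proofness}\label{sec:sp}

\begin{theorem}\label{thm:sp}
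{\sc Corrected Double Proposal} is strategy-proof for both sides.
\end{theorem}
\begin{proof}
By \eqref{eq:x}, we have $x=\sum_F\lambda_FM_F$. The sum is over finitely many forests, and the real coefficients $\lambda_F$ do not depend on the instance. Fix an agent $a$ and the other lists. For a set $S$ of agents of the other side, define
\[
f(S)=\sum_F\lambda_F\,|\{A\in\mathcal A_F:A\cap S\ne\emptyset\}|.
\]
This function does not depend on the list of $a$, and $f(\emptyset)=0$. Suppose that $a$ reports $L$, and let $B$ be the set of predecessors of $b$ in $L$. Then $b$ is the best listed member of a menu exactly when the menu meets $B\cup\{b\}$ but not $B$. Lemma~\ref{lem:menu} therefore gives
\begin{equation}\label{eq:marginal}
x_{ab}(L)=f(B\cup\{b\})-f(B).
\end{equation}
The left side is a probability, and every choice of $B$ and $b\notin B$ arises from some list. Hence $f$ is monotone.

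We next show that $f$ is submodular. By \eqref{eq:marginal}, it suffices to prove $\Delta x\ge0$ for every swap. If $b$ or $b'$ does not list $a$, then no menu contains both, and $\Delta x=0$ by \eqref{eq:delta}. Suppose that both list $a$. The unmarked path with center $a$ and ends $b,b'$ has the menu $\{b,b'\}$, so it contributes $1/n^2$ to $\Delta z$. All other contributions to $\Delta z$ are nonnegative by \eqref{eq:delta}. Lemma~\ref{lem:key}(ii) now gives
\[
\Delta y+\frac{\Delta z}k\ \ge\ -\frac1{2kn^2}+\frac1{kn^2}\ >\ 0 .
\]

Finally, let $S$ be an initial segment of the true list $L$, and let $L'$ be any list. By \eqref{eq:marginal}, we have $\sum_{b\in S}x_{ab}(L)=f(S)$. Let $B_b$ be the set of predecessors of $b$ in $L'$. Submodularity and monotonicity give
\[
\sum_{b\in S}x_{ab}(L')\le\sum_{b\in S\cap L'}\Bigl(f\bigl((B_b\cap S)\cup\{b\}\bigr)-f(B_b\cap S)\Bigr)=f(S\cap L')\le f(S).\qedhere
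\]
\end{proof}

\section{Number of Blocking Pairs}\label{sec:bp}

\begin{theorem}\label{thm:bp}
On every instance, the output of {\sc Corrected Double Proposal} has at most $8n^2/k$ blocking pairs in expectation. For the largest admissible $k$, this bound is $O(n^2\log\log n/\sqrt{\log n})$.
\end{theorem}

The condition $n\ge N^2$ reads $\ln n\ge(16t+30)\ln k=\Theta(k^2\ln^2k)$. The largest admissible power of two is thus $k=\Theta(\sqrt{\log n}/\log\log n)$, which proves the second sentence. For the finitely many $n$ with no admissible $k$, we output the empty matching.

The correcting lottery is used with probability less than $5/k$, and no matching has more than $n^2$ blocking pairs. It remains to prove the following lemma.

\begin{lemma}\label{lem:bp}
For every instance, we have $\E\,\bp(M^\circ)\le3n^2/k$.
\end{lemma}
\begin{proof}
Call a resident node \emph{exceptional} if it is displaced at stage $t$ or is incident to a marked edge. By Lemma~\ref{lem:decay} and \eqref{eq:t}, the expected number of exceptional nodes is at most $nk^{-16}+n/k$. Each of them is in at most $n$ pairs. At most $3nN$ pairs contain an unplaced agent or lie within one component of $G$.

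For the other pairs, fix a resident node $v$ and a hospital node $w_0$ in different components, and condition on the resident $r$ placed on $v$. We show that
\begin{equation}\label{eq:pair}
\Pr\bigl[\,v\text{ is not exceptional and }(v,w_0)\text{ blocks }M^\circ\,\bigr]\le\frac1{k+1}.
\end{equation}
Let $w_1,\dots,w_k$ be the neighbors of $v$. Put $v_i=v$ for $i\ge1$, and let $v_0$ be a fixed neighbor of $w_0$. Call $w_i$ \emph{open} if $(r,w_i)$ is acceptable and $w_i$ prefers $r$ to every neighbor $v'\ne v_i$ such that $v'w_i$ is unmarked and $p_{t-1}(v'\to w_i)=1$.

Whether $w_i$ is open is determined, by the same rule for each $i$, by the agents and marks in the tree of depth $2t$ behind $w_i\to v_i$. These $k+1$ trees are disjoint and isomorphic, and none contains $v$. Their contents are therefore exchangeable. Hence $w_0$ is the open node that $r$ likes best with probability at most $1/(k+1)$.

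Suppose now that the event in \eqref{eq:pair} occurs. Among the residents that $w_0$ lists and that have an unmarked edge to $w_0$ with $p_t=1$, the best one, if any, is its partner in $M^\circ$. Since $w_0$ prefers $r$ to its partner and $p_{t-1}\le p_t$, the node $w_0$ is open. Every open $w_i$ with $i\ge1$ has $q_t(w_i\to v)=1$. As $v$ is not exceptional, her partner in $M^\circ$ is the best listed neighbor with $q_t=1$, if there is one. She prefers $w_0$ to her partner, so $w_0$ is the open node that she likes best. This proves \eqref{eq:pair}.

Altogether,
\[
\E\,\bp(M^\circ)\le\frac{n^2}{k+1}+\frac{n^2}k+\frac{n^2}{k^{16}}+3nN\le\frac{3n^2}k,
\]
where the last step uses $n\ge N^2$ and $N\ge6k$.
\end{proof}

As defined, the matrix $c$ is an average over exponentially many seeds. Appendix~\ref{app:time} shows that polynomially many suffice.

\begin{proposition}\label{prop:time}
Draw a table of $n^{13}$ independent seeds, and use a uniformly random entry of the table wherever a random seed is required. The following holds with probability at least $1-2^{-n}$ over the table. The resulting mechanism is well defined, is strategy-proof for both sides, runs in expected polynomial time, and has at most $8n^2/k+1$ expected blocking pairs on every instance.
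\end{proposition}

\section{Lower Bound}\label{sec:lower}

Disjoint copies of the standard truncation example show that the number of blocking pairs must grow at least linearly.

\begin{proposition}\label{prop:lower}
Every mechanism that is strategy-proof for both sides has at least $\frac12\lfloor n/2\rfloor$ blocking pairs in expectation on some instance.
\end{proposition}
\begin{proof}
Form $\lfloor n/2\rfloor$ disjoint groups, and give empty lists to any remaining agents. The \emph{base} lists of a group are
\[
r:\ h\ \ h'\qquad\quad r':\ h'\ \ h\qquad\quad h:\ r'\ \ r\qquad\quad h':\ r\ \ r'.
\]
In a group of \emph{type 1}, the list of $r$ is cut down to $h$. A matching without a blocking pair in such a group contains $(r,h)$. Indeed, otherwise $r$ is unmatched, so $h$ must hold $r'$, and then $(r',h')$ blocks. In a group of \emph{type 2}, the list of $h$ is cut down to $r'$. By the same reasoning, a matching without a blocking pair in such a group contains $(r',h)$.

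Fix the lists outside one group. Let $\beta_i$ be the probability that the group contains a blocking pair when it has type $i$. Under the base lists, strategy-proofness for $r$ gives $x_{rh}\ge1-\beta_1$, and strategy-proofness for $h$ gives $x_{r'h}\ge1-\beta_2$. Since $x_{rh}+x_{r'h}\le1$, we get $\beta_1+\beta_2\ge1$.

Now choose the types of all groups independently and uniformly. Each group contains a blocking pair with probability at least $1/2$, and so some choice of types attains the bound.
\end{proof}

These instances have only $O(n)$ acceptable pairs. Thus, in Theorem~\ref{thm:bp}, the number $n^2$ of all pairs cannot be replaced by the number of acceptable pairs.

\section{Concluding Remarks}

We showed that exact strategy-proofness for both sides is compatible with a vanishing fraction of blocking pairs in the worst case. The first proposals make rejection chains short, and a signed sum over trees turns this into exact incentives.

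The main remaining problem is the rate. Our balls have $k^{\Theta(t)}$ nodes and must fit into the market, which limits $k$ to a power of $\log n$. We do not know whether $n^{2-\varepsilon}$ blocking pairs can be achieved for some constant $\varepsilon>0$.

The mechanism relies on randomization, and its negative coefficients give no decomposition into deterministic strategy-proof mechanisms. It would be interesting to know whether a deterministic mechanism, or a lottery over such mechanisms, can guarantee $o(n^2)$ blocking pairs. Hospitals with several positions are another natural extension.

\begin{thebibliography}{99}\small
\bibitem{AB} E.~M. Azevedo and E.~Budish. Strategy-proofness in the large. \emph{Review of Economic Studies}, 86, 2019.
\bibitem{DF} L.~E. Dubins and D.~A. Freedman. Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly}, 88, 1981.
\bibitem{EH} K.~Eriksson and O.~H\"aggstr\"om. Instability of matchings in decentralized markets with various preference structures. \emph{International Journal of Game Theory}, 36, 2008.
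\bibitem{FKPS} P.~Flor\'een, P.~Kaski, V.~Polishchuk, and J.~Suomela. Almost stable matchings by truncating the Gale--Shapley algorithm. \emph{Algorithmica}, 58, 2010.
\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69, 1962.
\bibitem{GMMY} H.~Goko, K.~Makino, S.~Miyazaki, and Y.~Yokoi. Maximally satisfying lower quotas in the Hospitals/Residents problem with ties. In \emph{STACS}, 2022. arXiv:2105.03093.
\bibitem{HMY} K.~Hamada, S.~Miyazaki, and H.~Yanagisawa. Strategy-proof approximation algorithms for the stable marriage problem with ties and incomplete lists. In \emph{ISAAC}, 2019. arXiv:1902.05678.
\bibitem{IM} N.~Immorlica and M.~Mahdian. Marriage, honesty, and stability. In \emph{SODA}, 2005.
\bibitem{KP} F.~Kojima and P.~A. Pathak. Incentives and stability in large two-sided matching markets. \emph{American Economic Review}, 99, 2009.
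\bibitem{KS} K.~Kuwahara and T.~Sugano. The limits of stability under group strategy-proofness. arXiv:2612.04968, 2026.
\bibitem{LU} F.~Lazebnik and V.~A. Ustimenko. Explicit construction of graphs with an arbitrary large girth and of large size. \emph{Discrete Applied Mathematics}, 60, 1995.
\bibitem{MS} T.~Mennle and S.~Seuken. Partial strategyproofness: Relaxing strategyproofness for the random assignment problem. \emph{Journal of Economic Theory}, 191, 2021.
\bibitem{NST} K.~Nissim, R.~Smorodinsky, and M.~Tennenholtz. Approximately optimal mechanism design via differential privacy. In \emph{ITCS}, 2012.
\bibitem{OR} R.~Ostrovsky and W.~Rosenbaum. Fast distributed almost stable matchings. In \emph{PODC}, 2015.
\bibitem{Rav} S.~S. Ravindranath, Z.~Feng, S.~Li, J.~Ma, S.~D. Kominers, and D.~C. Parkes. Deep learning for two-sided matching. arXiv:2107.03427, 2021.
\bibitem{Roth} A.~E. Roth. The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research}, 7, 1982.
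\bibitem{YFW} J.~S. Yedidia, W.~T. Freeman, and Y.~Weiss. Constructing free-energy approximations and generalized belief propagation algorithms. \emph{IEEE Transactions on Information Theory}, 51, 2005.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

We charge the error of the signed sum to displacements in late stages. We first bound the total charge, then locate the charge for a given edge, and finally show that fixing the agents near that edge does little harm.

Comparing \eqref{eq:sigma} with the definitions of $p_s$ and $q_s$ gives the following fact by induction. Let $F$ be one of the balls, and suppose that the part behind an arc is a full tree of depth $d$. Then the value of $\sigma_F$ on this arc equals $p_s$ if $d=2s+1$, and $q_s$ if $d=2s$.

Let $f=(v\to w)$ be an arc leaving a resident node. Then $T_w\subseteq T_v$, and the nodes of $T_v$ outside $T_w$ are those behind $f$ at distance $2t$ or $2t+1$ from $v$. In particular,
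\[
\sigma_{T_v}(f)=p_t(f)\qquad\text{and}\qquad\sigma_{T_w}(f)=p_{t-1}(f).
\]
Let $g$ be an arc of $T_w$ leaving a resident node. We say that $f$ \emph{disturbs} $g$ if some path in $T_v$ starts with $f$ and ends with $g$, possibly with $g=f$, and $\sigma_{T_v}(g)\ne\sigma_{T_w}(g)$. For every arc $g$ of $G$ leaving a resident node, define its \emph{charge}
\[
W(g)=\mathbf 1\bigl[p_{t-1}(g)\ne p_{t-2}(g)\bigr]+|\{f: f\text{ disturbs }g\}|.
\]

\begin{claim}\label{cl:total}
For every instance, we have $\sum_g\E W(g)\le32n/k^{11}$.
\end{claim}
\begin{proof}
The first terms of the charges sum to at most $kD_{t-2}$. An arc $f=(v\to w)$ can disturb an arc only if $p_t(f)\ne p_{t-1}(f)$. In that case $v$ is displaced at stage $t-1$, so there are at most $kD_{t-1}$ such arcs $f$. We show that each of them disturbs at most $kt$ arcs.

Root $T_v$ at $v$, and consider the subtree formed by $w$ and its descendants. It is contained in $T_w$, and its arcs pointing toward the root have the same values in both balls. Call a node $i$ of this subtree \emph{active} if, for some child $j$, the arc $i\to j$ has different values in the two balls. For such $i$ and $j$, with $i^-$ the parent of $i$, equation \eqref{eq:sigma} implies three facts:
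\begin{itemize}
\item the arc $i^-\to i$ has different values in the two balls;
\item $i^-$ is a rival of $j$ at $i$;
\item every child $l$ of $i$ that is a rival of $j$ has $\sigma(l\to i)=0$.
\end{itemize}
By the second fact, $i$ lists $i^-$, and every rival of $i^-$ at $i$ is a rival of $j$. The third fact then gives $\sigma(i\to i^-)=1$. By the first fact, $i=w$ or $i^-$ is active.

Suppose that $i$ has two active children $j$ and $j'$. Then both $i\to j$ and $i\to j'$ have different values in the two balls, and $\sigma(j\to i)=\sigma(j'\to i)=1$. Since $i^-$ is a rival of both, $i$ lists both, and if $i$ is a hospital node then both edges are unmarked. Hence one of $j,j'$ is a rival of the other, which contradicts the third fact.

The active nodes thus form a path descending from $w$, and this path contains at most $t$ resident nodes. So $f$ disturbs at most $1+t(k-1)\le kt$ arcs. By Lemma~\ref{lem:decay} and \eqref{eq:t},
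\[
\sum_g\E W(g)\le k\,\E D_{t-2}+k^2t\,\E D_{t-1}\le2k^2t\,nk^{-16}\le32nk^{-11}.\qedhere
\]
\end{proof}

For a resident node $u$, let $\In(u)$ be the set of arcs that go from a node at distance $4$ from $u$ to a node at distance $3$ from $u$. For an edge $e$ with resident node $u$, put
\[
W_e=\sum_{g\in\In(u)}W(g).
\]
An arc belongs to $\In(u)$ for $(k-1)^3$ nodes $u$, and each of them has $k$ edges. Since $k^5\ge512$, Claim~\ref{cl:total} gives
\begin{equation}\label{eq:sum}
\sum_e\E W_e\le\frac{32n}{k^7}\le\frac n{16k^2}.
\end{equation}

\begin{claim}\label{cl:local}
For every seed and every edge $e$ with resident node $u$,
\[
|Y(e)-M_{T_u}(e)|\le W_e\qquad\text{and}\qquad|M_{T_u}(e)-M(e)|\le W_e.
\]
\end{claim}
\begin{proof}
Root the tree of radius $4t+5$ around $u$ at $u$. The balls containing $e$ are the $T_v$ with $v$ at depth at most $2t$ and the $T_w$ with $w$ at depth at most $2t-1$. Each such $w$ has exactly $k-1$ children. Writing $w(v)$ for the parent of $v$, we obtain
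\begin{equation}\label{eq:telescope}
Y(e)=M_{T_u}(e)+\sum_v\bigl(M_{T_v}(e)-M_{T_{w(v)}}(e)\bigr),
\end{equation}
where $v$ ranges over the resident nodes at depths $2,4,\dots,2t$.

Consider a nonzero term of the sum. Its two balls differ only in descendants of $v$ at depth at least $2t+2>4$. In each ball, the status of $e$ is computed by the same equations from the values on those arcs of $\In(u)$ that lie in the ball. Hence some $g\in\In(u)$ has different values in the two balls, and the nodes in which the balls differ must occur behind $g$. There are two cases.
\begin{itemize}
\item If $v$ has depth at least $4$, then $g$ lies on the path from $v$ to $u$. So $v\to w(v)$ disturbs $g$.
\item If $v$ has depth $2$, then $g$ leaves a grandchild of $v$, and its two values are $p_{t-1}(g)$ and $p_{t-2}(g)$. Such an arc $g$ determines $v$.
\end{itemize}
Distinct nonzero terms are thus charged to distinct units of $W_e$. This proves the first inequality.

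For the second, write $e=uw$. We have
\[
M_{T_u}(e)=p_t(u\to w)\,q_t(w\to u)\qquad\text{and}\qquad M(e)=p_t(u\to w)\,q_{t+1}(w\to u).
\]
If these differ, then $q_{t+1}\ne q_t$ on $w\to u$. Unfolding the recursion, $p_t\ne p_{t-1}$ on an arc from depth $2$ to depth $1$. Next, $q_t\ne q_{t-1}$ on an arc from depth $3$ to depth $2$. Finally, $p_{t-1}\ne p_{t-2}$ on an arc of $\In(u)$. Hence $W_e\ge1$.
\end{proof}

\begin{claim}\label{cl:cond}
Let $e$ have resident node $u$. Let $\mathcal E$ be an event of positive probability that specifies the agents on at most three nodes within distance $2$ of $u$. Then $\E[W_e\mid\mathcal E]\le2\,\E W_e$.
\end{claim}
\begin{proof}
Let $K$ be the set of nodes at distance between $3$ and $4t+5$ from $u$. For $g\in\In(u)$, any arc that disturbs $g$ leaves a node behind $g$ at distance at most $2t+4$ from $u$. The values on $g$ that enter $W(g)$ therefore depend only on the marks and on the agents placed on $K$.

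Given $\mathcal E$, the placement on $K$ is distributed as an unconditional placement that is conditioned to avoid the specified agents. Since $K$ lies in one component, an unconditional placement avoids them with probability at least $1-3N/n\ge1/2$. The marks are independent of the placement, and $W_e\ge0$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(i) The pair $(r,h)$ is placed on a given edge with probability $1/n^2$. If it is placed on no edge, then $Y_{rh}=M_{rh}=0$. By Claims~\ref{cl:local} and~\ref{cl:cond} and by \eqref{eq:sum},
\[
|y_{rh}-m_{rh}|\le\sum_e\frac1{n^2}\cdot2\cdot2\,\E W_e\le\frac1{4k^2n}\le\frac1{4kn}.
\]

(ii) Fix a swap. For a given seed, $Y$ depends on the list of $a$ only through its restriction to the neighbors of $a$. Thus $\Delta Y=0$ unless both $b$ and $b'$ are placed next to $a$.

Suppose that they are. Let $e$ be the edge carrying $a$ and $b$, and let $u$ be its resident node. Let $W_e'$ and $W_e''$ be the values of $W_e$ in the two instances of the swap. By \eqref{eq:delta} we have $\Delta M_{T_u}\ge0$, so Claim~\ref{cl:local} gives
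\[
\Delta Y\ge-W_e'-W_e''.
\]
For each edge $e$ there are $k-1$ possible nodes for $b'$, all within distance $2$ of $u$. Each of these placements of $a,b,b'$ has probability $1/(n^2(n-1))$. Applying Claim~\ref{cl:cond} and \eqref{eq:sum} to both instances, we obtain
\[
\Delta y\ge-\frac{k-1}{n^2(n-1)}\cdot2\cdot2\cdot\frac n{16k^2}\ge-\frac1{2kn^2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:time}}\label{app:time}

There are at most $(n+1)^{2n^2}$ instances. For each of them, consider the $2n^2+1$ random variables $Y_{rh}$, $M^\circ_{rh}$, and $\bp(M^\circ)$. All take values in $[-n^2,n^2]$. By Hoeffding's inequality, the average of any one of them over the table differs from its expectation by more than $n^{-3}$ with probability at most $2e^{-n^3/2}$. By a union bound, all averages are within $n^{-3}$ of their expectations, simultaneously for all instances, with probability at least $1-2^{-n}$. Fix such a table, and from now on let $y$ and $m^\circ$ denote averages over it.

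The matrix $c$ still vanishes on unacceptable pairs. On acceptable pairs,
\[
y_{rh}-m^\circ_{rh}+\frac{z_{rh}}k\ge\frac3{4kn}-\frac2{n^3}>0 .
\]
The row and column sums of $c$ are at most $\frac34+\frac k5\cdot\frac2{n^2}\le1$. Hence Lemma~\ref{lem:feasible} continues to hold.

The matrix $x$ in \eqref{eq:x} is still a linear combination of outcomes on forests, with coefficients independent of the instance. For a swap in which both $b$ and $b'$ list $a$, we have
\[
\Delta y+\frac{\Delta z}k\ge\frac1{2kn^2}-\frac2{n^3}\ge0,
\]
and for the other swaps $\Delta x=0$. The proof of Theorem~\ref{thm:sp} therefore applies unchanged. The expected number of blocking pairs exceeds the bound of Theorem~\ref{thm:bp} by at most $n^{-3}$.

Finally, the matrices $Y$ and $M^\circ$ for each seed, the matrix $z$, and a Birkhoff--von Neumann decomposition of $c$ are computable in polynomial time. All probabilities involved are rational numbers of polynomial length, so they can be sampled exactly in expected polynomial time. \qed

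\end{document}
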